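\documentclass{amsart}
\usepackage[left=33mm, right=33mm, top=25mm, bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true, allcolors=red, linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\BWGL}{BWGL}
\DeclareMathOperator{\Child}{Child}

\title[A short proof of the $d$-dimensional TST]{A short proof of the $d$-dimensional Analyst's Travelling Salesman Theorem in Hilbert space}
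\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Azzam and Schul, Hyde proved that for a lower content $d$-regular subset of a Hilbert space, the square sum of $\beta$-numbers is comparable to the Hausdorff measure plus a term counting the scales and locations at which the set is far from every plane. We give a short, self-contained proof of both inequalities. At each scale we add up the areas of the best approximating planes, weighted by a partition of unity, and we compare this number at two scales with a fixed ratio. The argument needs no Reifenberg parametrization, no stopping-time regions and no reduction to Euclidean space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $H$ is a real separable Hilbert space and $d$ is an integer with $1\le d<\dim(H)$. The Analyst's Travelling Salesman Theorem of Jones \cite{Jon90} computes the length of a planar curve, up to a constant factor, from a square sum of $\beta$-numbers, which record how far the curve is from a line at each location and scale. Okikiolu \cite{Oki92} proved the same in $\R^n$, and Schul \cite{Sch07} in $H$. In higher dimensions, David and Semmes \cite{DS91,DS93} treated Ahlfors regular sets. Azzam and Schul \cite{AS18} then found a version of Jones' theorem in $\R^n$ which assumes only a lower bound on Hausdorff content, and Hyde \cite{Hyd21} extended it to $H$. This paper gives a new proof of Hyde's theorem.

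We recall the terms in the statement. A set $E\subseteq H$ with more than one point is \emph{lower content $d$-regular} with constant $c>0$ if
\[
\HH^d_\infty(E\cap B(x,r))\ge cr^d\qquad\text{for }x\in E,\ 0<r<\diam E .
\]
For a ball $B$ of radius $r_B$ centred on $E$, the $\beta$-number of Azzam and Schul is
\begin{equation}\label{e:beta}
\beta_E^{d,p}(B)=\inf_L\left(\frac1{r_B^d}\int_0^1\HH^d_\infty\big(\{x\in E\cap B:\dist(x,L)>tr_B\}\big)\,t^{p-1}\,dt\right)^{1/p},
\end{equation}
the infimum being over affine $d$-planes. Two-sided closeness is measured by
\[
d_B(E,L)=\frac1{r_B}\max\Big\{\sup_{y\in E\cap B}\dist(y,L),\ \sup_{y\in L\cap B}\dist(y,E)\Big\}.
\]
Let $\DD$ be the Christ--David cubes of $E$, with scaling ratio $\rho$. Each cube $Q$ has a side length $\ell(Q)$ and a ball $B_Q$ (see Section \ref{s:cubes}). Write $\BWGL(A,\ve)$ for the family of cubes $Q$ such that $d_{AB_Q}(E,P)\ge\ve$ for every $d$-plane $P$. For $Q_0\in\DD$ put
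\[
\BWGL(Q_0,A,\ve)=\sum_{\substack{Q\subseteq Q_0\\ Q\in\BWGL(A,\ve)}}\ell(Q)^d,
\qquad
\beta_{E,C_0,d,p}(Q_0)=\ell(Q_0)^d+\sum_{Q\subseteq Q_0}\beta_E^{d,p}(C_0B_Q)^2\ell(Q)^d .
\]
Finally, let $p(d)=2d/(d-2)$ if $d>2$, and $p(d)=\infty$ if $d\le2$. The theorem has two halves.

\begin{thm}\label{Thm1}
Let $1\le p<p(d)$, $C_0>1$, $A>1$ and $c>0$. There is $\ve_0=\ve_0(A,d,c,p,C_0)>0$ such that, whenever $E\subseteq H$ is lower content $d$-regular with constant $c$, $Q_0\in\DD$ and $0<\ve\le\ve_0$,
\[
\beta_{E,C_0,d,p}(Q_0)\lesssim_{A,d,c,p,C_0}\HH^d(Q_0)+\BWGL(Q_0,A,\ve).
\]
\end{thm}

\begin{thm}\label{Thm2}
Let $1\le p<\infty$, $C_0>2\rho^{-1}$, $A>1$ and $\ve>0$. If $E\subseteq H$ is lower content $d$-regular with constant $c$ and $Q_0\in\DD$, then
\[
\HH^d(Q_0)+\BWGL(Q_0,A,\ve)\lesssim_{A,d,c,C_0,\ve}\beta_{E,C_0,d,p}(Q_0).
\]
\end{thm}

\begin{rem}
These are Theorems 1.6 and 1.7 of \cite{Hyd21}, except that the first is stated there for $A>10^5$. No constant depends on $\dim(H)$. Hyde goes on to deduce a characterization of uniform rectifiability in $H$, which we do not revisit.
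\end{rem}

The proofs in \cite{AS18,Hyd21} divide $\DD$ into stopping-time regions and build a surface for each one, using the parametrization theorem of David and Toro \cite{DT12}. For Theorem \ref{Thm1} the resulting surfaces are decomposed a second time, into Lipschitz graphs. Hyde must also extend the David--Toro theorem to $H$. Azzam and Villa \cite{AV21} obtain Euclidean variants with other error terms, through a corona decomposition by Ahlfors regular sets and the theory of David and Semmes.

We replace the surfaces by a sequence of numbers. Choose a nearly best plane $P_Q$ for each cube, and a partition of unity $\{\phi_Q\}$ for each generation. Summing over the cubes of generation $k$ in $Q_0$, set
\[
V_k=\sum_Q\int_{P_Q}\phi_Q,\qquad b_k=\sum_Q\beta_E^{d,p}(MB_Q)^2\ell(Q)^d,
\]
where $M$ is a large constant. The planes need not fit together. Each $\phi_Q$ depends only on squared distances to points lying on the planes, so by Pythagoras' theorem a mismatch of size $\beta$ changes the integrals by only $O(\beta^2)$. This gives $V_{k+N}\le V_k+Cb_{k+N}$, with a gain wherever $E$ has a hole, and Theorem \ref{Thm2} follows by summation. In the other direction we prove
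\begin{equation}\label{e:idea}
c_1\sum_{i=m}^{N}b_{k+i}\le V_{k+N}-V_k+C_2\,(b_k+b_{k+N})+(\text{terms from non-flat cubes}),
\end{equation}
where $c_1$, $C_2$ and $m$ \emph{do not depend on $N$}. The errors $b_k$ and $b_{k+N}$ are as large as the terms we want to bound. But on summing in $k$, each $b_j$ occurs about $N$ times on the left and only twice on the right, while the $V_k$ telescope. A large $N$ therefore gives Theorem \ref{Thm1}. Since \eqref{e:idea} involves only $N$ consecutive scales, it can be proved in the coordinates of a single plane.

Several ingredients are borrowed. The quadratic dependence of length on $\beta$ goes back to \cite{Jon90}, and its analogue for area is central in \cite{DT12,ENV19}. Bounding tilt by excess area is a standard step in the regularity theory of minimal surfaces \cite{All72}. The closest precedent for \eqref{e:idea} is \cite[Section 8]{AS18}, where a telescoping sum of areas of surfaces controls the cubes at which the planes have turned through a fixed angle. Like \cite{AS18,Hyd21}, we use a theorem of Dorronsoro \cite{Dor85}; the case we need has a short proof, which is included. Smaller debts are noted where they occur. To our knowledge, the use of $V_k$ in place of surfaces and the absorption argument above are new in this setting. The only analytic results we quote are Plancherel's theorem and standard facts about Sobolev spaces on a Euclidean ball.

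\subsection{Structure of the paper}
Section \ref{s:prelim} contains the elementary facts about cubes, $\beta$-numbers and planes, and Section \ref{s:area} defines $V_k$. The local form of \eqref{e:idea} is proved in Section \ref{s:flat} and summed in Section \ref{s:Thm1} to give Theorem \ref{Thm1}. Section \ref{s:Thm2} proves Theorem \ref{Thm2} and is independent of Sections \ref{s:flat} and \ref{s:Thm1}.

\section{Preliminaries}\label{s:prelim}

The notation $a\lesssim b$ means $a\le Cb$. Constants may always depend on $d,c,p$ and on the constants $\rho,c_0$ of the cubes; further dependence is shown by a subscript or announced at the start of a section. Balls are open, and $\lambda B$ is the concentric dilate of $B$. Hausdorff measure $\HH^d$ and content $\HH^d_\infty$ are defined from the sums $\sum_i\diam(A_i)^d$. A \emph{plane} is an affine $d$-plane, and integrals over planes are taken with respect to Lebesgue measure. For a plane $L$, we write $\pi_L$ for the nearest point projection and $L^\perp$ for the space of vectors normal to $L$.

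\subsection{Christ--David cubes}\label{s:cubes}
Fix $\rho,c_0\in(0,1)$. For $k\in\Z$, the cubes of generation $k$ form a family $\DD_k$ of disjoint, relatively Borel subsets of $E$, with side length $\ell(Q)=\ell_k=5\rho^k$. We use only the following properties.
\begin{enumerate}[(D1)]
\item Each $Q\in\DD_{k+1}$ lies in a cube of $\DD_k$, its parent.
\item Each $Q$ has a centre $x_Q\in E$, and $E\cap c_0B_Q\subseteq Q\subseteq B_Q$, where $B_Q=B(x_Q,\ell(Q))$. The centres in $\DD_k$ are $\rho^k$-separated, and the balls $B_Q$, $Q\in\DD_k$, cover $E$.
\item If $x\in Q$, then for all large $k$ there is $R\in\DD_k$ with $R\subseteq Q$ and $x\in B_R$.
\end{enumerate}
Property (D3) follows from the others if the cubes are relatively open, as in \cite{Chr90}, or if each $\DD_k$ partitions $E$, as in \cite{HM12}. These are the two constructions used in \cite{Hyd21}. Cubes are labelled by their generation, and $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. The $n$th ancestor of $Q$ is $Q^{(n)}$. For a family $\FF$ of cubes, $\Child(\FF)$ is the family of their children, and
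\[
S(\FF)=\sum_{Q\in\FF}\ell(Q)^d .
\]

In both theorems we may assume $\ell(Q_0)\lesssim\diam E$. Indeed, a cube with $c_0\ell(Q)>5\diam E$ equals $E$, is alone in its generation, and lies in $\BWGL(A,1/10)$. If $Q_0$ is such a cube, these cubes contribute $O(\ell(Q_0)^d)$ to the left side of either theorem, and the right side is at least $\ell(Q_0)^d$ (we take $\ve_0\le1/10$). So it suffices to treat the smallest of them. After rescaling and decreasing $c$, we thus assume that $Q_0\in\DD_0$ and
\begin{equation}\label{e:LR}
\HH^d_\infty(E\cap B(x,r))\ge cr^d\qquad\text{for }x\in E,\ 0<r\le\ell(Q_0).
\end{equation}
Let $\QQ_k=\{Q\in\DD_k:Q\subseteq Q_0\}$ and $\QQ=\bigcup_{k\ge0}\QQ_k$. By (D1) and (D2),
\begin{equation}\label{e:cover}
\text{if $y\in E$ and $E\cap B(y,\ell_k)\subseteq Q_0$, then $y\in B_R$ for some $R\in\QQ_k$.}
\end{equation}

The next lemma substitutes for doubling. It is an easy case of the packing lemma from \cite{ENV19} that plays the same role in \cite{Hyd21}.

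\begin{lem}\label{l:count}
Suppose the centres of the cubes in $\FF\subseteq\DD_k$ lie within $\ell_k/20$ of a plane $L$. Then their projections to $L$ are $\ell_k/10$-separated. Hence any ball of radius $t$ contains at most $C(1+t/\ell_k)^d$ of the centres, or of their projections.
\end{lem}

\begin{proof}
The centres are $\ell_k/5$-separated. Now compare volumes in $L$.
\end{proof}

\subsection{Choquet integrals and $\beta$-numbers}
For $g\ge0$ and a ball $B$ centred on $E$, set
\[
\|g\|_B^p=\int_0^\infty\HH^d_\infty(\{x\in E\cap B:g(x)>t\})\,t^{p-1}\,dt,
\qquad
\beta(B,L)=r_B^{-1-d/p}\,\|\dist(\cdot,L)\|_B .
\]
The quantity $\|g\|_B$ is monotone in $g$ and $B$. Subadditivity of content gives
\begin{equation}\label{e:choquet}
\|g+h\|_B\le2\|g\|_B+2\|h\|_B,\qquad \|1\|_B\le(2r_B)^{d/p},\qquad \|g\|_B^p\le\sum_i\|g\|_{B_i}^p
\end{equation}
whenever countably many balls $B_i$ cover $E\cap B$.

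Let $\beta(B)=\inf_L\beta(B,L)$. Here, and in \eqref{e:beta}, a plane missing $2B$ does no better than a plane through the centre of $B$. For the remaining planes $\dist(\cdot,L)\le3r_B$ on $B$. Hence $\beta_E^{d,p}(B)\le\beta(B)\le3\beta_E^{d,p}(B)$, and we work with $\beta(B)$ from now on.

\begin{lem}\label{l:basic}
Let $B'\subseteq B$ be balls centred on $E$ and let $L$ be a plane.
\begin{enumerate}
\item $\beta(B)\lesssim1$ and $\beta(B',L)\le(r_B/r_{B'})^{1+d/p}\beta(B,L)$.
\item If $p\le q$, then $\beta_E^{d,p}(B)\le C\beta_E^{d,q}(B)$ with $C$ depending only on $d$.
\item If $B'=B(y,\eta r_B)$, $\eta r_B\le\ell(Q_0)$ and $\dist(y,L)\ge2\eta r_B$, then $\beta(B,L)\gtrsim\eta^{1+d/p}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{e:choquet} and monotonicity. For (2), note that if $0\le h\le2^d$ and $\tau^q=\int_0^1h(t)t^{q-1}dt$, then splitting at $t=\tau$ gives $\int_0^1h(t)t^{p-1}dt\le(2^d+1)\tau^p$. In (3) we have $\dist(\cdot,L)>\eta r_B$ on $B'$, and we apply \eqref{e:LR}.
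\end{proof}

Estimates like the next one are standard; compare \cite[Section 2]{AS18}.

\begin{lem}\label{l:planes}
Let $B=B(x,r)$ with $x\in E$ and $r\le\ell(Q_0)$. For any planes $P,L$ and any $y\in H$,
\[
|\pi_Py-\pi_Ly|\lesssim\big(\beta(B,P)+\beta(B,L)\big)\,(r+|y-x|).
\]
\end{lem}

\begin{proof}
Let $t>Cr(\beta(B,P)+\beta(B,L))$ with $C$ large. By Chebyshev's inequality and \eqref{e:LR}, the set $G$ of points of $E\cap B$ within $t$ of both planes has content at least $cr^d/2$. The affine map $\pi_P-\pi_L$ has size at most $2t$ on $G$, so it suffices to show that its linear part has norm $\lesssim t/r$.

Let $\Pi_P,\Pi_L$ be the linear parts of the projections. Since
\[
\Pi_P-\Pi_L=(I-\Pi_L)\Pi_P-\big((I-\Pi_P)\Pi_L\big)^*,
\]
it is enough, by symmetry, to bound $\theta=\|(I-\Pi_L)\Pi_P\|\le1$. Suppose $\theta>0$. Choose a unit vector $v$ parallel to $P$ with $(I-\Pi_L)v=\theta e$, $|e|=1$. The affine function $\lambda(y)=\langle y-\pi_Ly,e\rangle$ has derivative $\theta$ in the direction $v$, and $|\lambda|\le2t$ on $\pi_P(G)$. So $G$ lies within $w=3t/\theta$ of the $(d-1)$-plane $P\cap\{\lambda=0\}$. If $w\le r$, then $G$ is covered by $\lesssim(r/w)^{d-1}$ balls of radius $2w$, whence $r^d\lesssim wr^{d-1}$. Thus $w\gtrsim r$ in all cases, that is, $\theta\lesssim t/r$.
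\end{proof}

For each $Q\in\QQ$ fix a plane $P_Q$ meeting $2B_Q$ with $\beta(B_Q,P_Q)\le2\beta(B_Q)$. This is possible even if $\beta(B_Q)=0$: Lemma \ref{l:basic}(3) then shows that any $d+2$ points of $E\cap B_Q$ are affinely dependent, so $E\cap B_Q$ lies in a plane. Put $z_Q=\pi_{P_Q}x_Q$, so that $|z_Q-x_Q|\le2\ell(Q)$.

By the \emph{graph} of an affine map $f:L\to L^\perp$ we mean the plane $\{x+f(x):x\in L\}$. Its \emph{slope} is the operator norm $\|\nabla f\|$. If $P$ is a graph of slope at most $1$, then
\begin{equation}\label{e:vertical}
|y-\pi_Ly-f(\pi_Ly)|\le2\dist(y,P)\qquad\text{for }y\in H,
\end{equation}
because the left side is $2$-Lipschitz and vanishes on $P$.

\begin{cor}\label{c:planes}
Let $Q\in\QQ$ and let $L$ be any plane.
\begin{enumerate}
\item $|\pi_{P_Q}y-\pi_Ly|\lesssim\beta(B_Q,L)(\ell(Q)+|y-x_Q|)$ for $y\in H$. In particular, $\dist(z_Q,L)\lesssim\beta(B_Q,L)\ell(Q)$.
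\item If $\beta(B_Q,L)$ is small enough, then $P_Q$ is the graph of an affine map $f:L\to L^\perp$ of slope at most $1$, and $|f(x)|\lesssim\beta(B_Q,L)(\ell(Q)+|x-x_Q|)$ for $x\in L$.
\item $\beta(MB_Q,P_Q)\lesssim_M\beta(MB_Q)$ for $M\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Lemma \ref{l:planes}, since $\beta(B_Q,P_Q)\le2\beta(B_Q,L)$. It shows that the linear parts of the two projections differ by $O(\beta(B_Q,L))$; with \eqref{e:vertical} this gives (2). It also gives $\dist(\cdot,P_Q)\le\dist(\cdot,L)+C_M\beta(MB_Q,L)\ell(Q)$ on $MB_Q$. Apply \eqref{e:choquet} and take the infimum over $L$ to get (3).
\end{proof}

\section{Approximate area in Hilbert space}\label{s:area}

Fix $K\ge2$, and assume that every $\QQ_k$ is finite; this will be checked in both proofs. For $Q\in\QQ_k$ and $y\in H$ define
\[
\psi_Q(y)=\Big(2-\frac{|y-z_Q|^2}{(2K\ell_k)^2}\Big)_+,\qquad
\phi_Q=\frac{\psi_Q}{\max\{1,\sum_{T\in\QQ_k}\psi_T\}},\qquad
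\Phi_k=\sum_{Q\in\QQ_k}\phi_Q .
\]
Let $\mu_k$ be the sum over $Q\in\QQ_k$ of $\phi_Q$ times Lebesgue measure on $P_Q$. The \emph{approximate area} at generation $k$ is
\[
V_k=\mu_k(H)=\sum_{Q\in\QQ_k}\int_{P_Q}\phi_Q .
\]

\begin{lem}\label{l:phi}
Let $Q\in\QQ_k$.
\begin{enumerate}
\item $\phi_Q$ vanishes outside $4KB_Q$, $\Phi_k\le1$ everywhere, and $\Phi_k=1$ on $KB_Q$. In particular, $\int_{P_Q}\phi_Q\lesssim_K\ell(Q)^d$.
\item If at most $n$ cubes of $\QQ_k$ have their centre in $5KB_Q$, then $\phi_Q\ge1/(2n)$ on $KB_Q$.
\item Let $y,y'\in H$, and let $\mathscr T$ be the set of $T\in\QQ_k$ such that $4KB_T$ contains $y$ or $y'$. Then
\begin{equation}\label{e:lip}
|\phi_Q(y)-\phi_Q(y')|\le\ell_k^{-2}\sum_{T\in\mathscr T}|\langle y-y',\,y+y'-2z_T\rangle| .
\end{equation}
Consequently, if $y-y'$ is normal to a plane $L$, and $y$, $y'$ and the points $z_T$, $T\in\mathscr T$, lie within $h$ of $L$, then
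\begin{equation}\label{e:pyth}
|\phi_Q(y)-\phi_Q(y')|\le4\,(\#\mathscr T)\,h\,|y-y'|\,\ell_k^{-2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $0\le\psi_Q\le2$, with $\psi_Q\ge1$ on $KB_Q$ and $\psi_Q=0$ off $4KB_Q$. This gives (1) and (2). From the definition of $\phi_Q$,
\[
|\phi_Q(y)-\phi_Q(y')|\le2\sum_{T\in\mathscr T}|\psi_T(y)-\psi_T(y')| ,
\]
and $|y-z|^2-|y'-z|^2=\langle y-y',y+y'-2z\rangle$. This proves \eqref{e:lip}. In the situation of \eqref{e:pyth}, only the component of $y+y'-2z_T$ in $L^\perp$ contributes, and it has length at most $4h$.
\end{proof}

\section{Estimating curvature for flat cubes}\label{s:flat}

In this section and the next, $2\le p<p(d)$. We take $K=10$ and $M=\max\{C_0,100K\}$, fix an integer $m$ with $2M\rho^m\le1$, and write $\beta_Q=\beta(MB_Q)$. Constants may depend on $C_0$, but \emph{not on the integer $N$ below} unless this is indicated.

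\begin{defn}
A cube $Q\in\QQ$ is \emph{$\delta$-flat} if $E\cap2MB_Q\subseteq Q_0$ and $d_{2MB_Q}(E,P)\le\delta$ for some plane $P$.
\end{defn}

\begin{prop}\label{p:local}
There are $c_1,C_1>0$ with the following property. For every $N>m$ there is $0<\delta<1/(40M)$ such that, if $Q\in\QQ_k$ is $\delta$-flat and $\RR(Q)=\{R\in\QQ_{k+N}:x_R\in10KB_Q\}$, then
\[
c_1\sum_{i=m}^N\sum_{\substack{T\in\QQ_{k+i}\\T\subseteq Q}}\beta_T^2\ell(T)^d
\le\int\phi_Q\,d\mu_{k+N}-\int_{P_Q}\phi_Q
+C_1\Big(\beta_Q^2\ell(Q)^d+\sum_{R\in\RR(Q)}\beta_R^2\ell(R)^d\Big).
\]
\end{prop}

The gain in area will control the tilt of the planes $P_R$ relative to $P_Q$ (Lemma \ref{l:tilt}). The tilt will in turn control the $\beta$-numbers of all the intermediate generations at once (Lemma \ref{l:curv}).

\subsection{Setup}
Normalize so that $\ell(Q)=1$ and $z_Q=0$. Write
\[
L=P_Q,\qquad\pi=\pi_L,\qquad y^\perp=y-\pi y,\qquad s=\rho^N,\qquad\RR=\RR(Q).
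\]
The plane $P$ in the definition of flatness has $\beta(B_Q,P)\lesssim\delta$. By Corollary \ref{c:planes}(1), $|\pi_P-\pi|\lesssim\delta$ on $2MB_Q$, and hence $d_{MB_Q}(E,L)\lesssim\delta$. For $R\in\RR$ we have $MB_R\subseteq MB_Q$, so $\beta(MB_R,L)\lesssim\delta/s$. Using Corollary \ref{c:planes}(2), we choose $\delta$ to be so small a multiple of $s^2$ that the following hold.
\begin{itemize}
\item Each point of $E\cap MB_Q$ is within $s/20$ of $L$, and each point of $L\cap MB_Q$ is within $s/20$ of $E$. So Lemma \ref{l:count} applies to the cubes centred in $MB_Q$ of each generation from $k$ to $k+N$.
\item For $R\in\RR$, the plane $P_R$ is the graph of a map $f_R:L\to L^\perp$ of slope $\theta_R\le1$, and $|f_R|\le s$ on $L\cap MB_Q$.
\end{itemize}
Put
\[
\gamma_R=\theta_R+\beta_R,\qquad U=\pi(5KB_Q),\qquad U_R=\pi(2B_R).
\]
The discs $U_R$, $R\in\RR$, have bounded overlap by Lemma \ref{l:count}, and they cover $U$ by \eqref{e:cover}. Let $\RR'$ consist of those $R\in\RR$ for which $U_R$ meets $\pi(2B_Q)$. For these, $U_R\subseteq U\cap KB_Q$, so $\phi_Q\gtrsim1$ on $U_R$ by Lemma \ref{l:phi}(2).

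Call $R'\in\RR$ a \emph{neighbour} of $R\in\RR$ if $x_{R'}\in5KB_R$. Each $R$ has boundedly many neighbours.

\begin{lem}\label{l:nbr}
Let $R\in\RR$ and $x\in U_R$. For every neighbour $R'$ of $R$,
\[
|f_{R'}(x)-f_R(x)|\lesssim s\beta_R,\qquad|\theta_{R'}-\theta_R|\lesssim\beta_R,\qquad|z_{R'}^\perp-f_R(x)|\lesssim s\gamma_R .
\]
If also $x\in U$ and $|y-x|\le s$, then $\Phi_{k+N}(y)=1$, and every $R'\in\QQ_{k+N}$ with $y\in4KB_{R'}$ is a neighbour of $R$.
\end{lem}

\begin{proof}
Since $B_{R'}\subseteq MB_R$, Corollary \ref{c:planes}(3) gives $\beta(B_{R'},P_R)\lesssim\beta_R$. By Corollary \ref{c:planes}(1), the point $x+f_R(x)$ of $P_R$ is within $Cs\beta_R$ of $P_{R'}$, and \eqref{e:vertical} gives the first estimate. It holds on the whole disc $U_R$ of radius $2s$, and this implies the second. The third follows from the first two, because $z_{R'}^\perp=f_{R'}(\pi z_{R'})$ and $|\pi z_{R'}-x|\lesssim s$. For the last assertion, note that $y\in4B_R$ and use Lemma \ref{l:phi}(1) and the triangle inequality.
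\end{proof}

\subsection{Area controls tilt}

\begin{lem}\label{l:tilt}
There are $c',C>0$ such that
\[
c'\sum_{R\in\RR'}\theta_R^2s^d\le\int\phi_Q\,d\mu_{k+N}-\int_L\phi_Q+C\Big(\beta_Q^2+\sum_{R\in\RR}\beta_R^2s^d\Big).
\]
\end{lem}

\begin{proof}
The map $x\mapsto x+f_R(x)$ has constant Jacobian $J_R$, and
\[
1+\theta_R^2/3\le(1+\theta_R^2)^{1/2}\le J_R\le2^{d/2}.
\]
Changing variables on each plane gives
\[
\int\phi_Q\,d\mu_{k+N}\ge\int_Ug,\qquad\text{where}\quad g(x)=\sum_{R\in\RR}J_R\,(\phi_Q\phi_R)(x+f_R(x)).
\]
Let $h_R=s\beta(B_R,L)$ and $e_R=\beta_Q^2+\beta_R^2+h_R^2$. We claim that
\begin{equation}\label{e:pointwise}
g(x)\ge\phi_Q(x)\,(1+\theta_R^2/4)-Ce_R\qquad\text{for }R\in\RR,\ x\in U\cap U_R .
\end{equation}

Fix such $R$ and $x$. Let $R'$ run over the neighbours of $R$, and put $y_{R'}=x+f_{R'}(x)$. By Lemma \ref{l:nbr}, the vectors $y_{R'}-y_R$ are normal to $L$ and have length $\lesssim s\beta_R$. Moreover, all the points $y_{R'}$ and $z_{R'}$ lie within $Cs\gamma_R$ of the plane $L+f_R(x)$. Applying \eqref{e:pyth} with this plane, we get
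\[
\sum_{R'}\phi_{R'}(y_{R'})\ge\sum_{R'}\phi_{R'}(y_R)-C\beta_R\gamma_R=1-C\beta_R\gamma_R .
\]
Lemma \ref{l:nbr} also gives $J_{R'}\ge1+\theta_R^2/3-C\beta_R\gamma_R$. Since $C\beta_R\gamma_R\le\theta_R^2/12+C'\beta_R^2$, it follows that
\begin{equation}\label{e:fine}
\sum_{R'}J_{R'}\phi_{R'}(y_{R'})\ge1+\theta_R^2/4-C\beta_R^2 .
\end{equation}

Next we replace $\phi_Q(y_{R'})$ by $\phi_Q(x)$. By Corollary \ref{c:planes}(2) and Lemma \ref{l:nbr},
\[
|y_{R'}-x|\lesssim h_R+s\beta_R\lesssim e_R^{1/2}.
\]
Any $T\in\QQ_k$ such that $4KB_T$ contains $x$ or $y_{R'}$ is centred in $10KB_Q$. There are boundedly many such $T$, and by Corollary \ref{c:planes} each satisfies $\dist(z_T,L)\lesssim\beta(B_T,L)\lesssim\beta_Q$. So \eqref{e:pyth} gives $|\phi_Q(y_{R'})-\phi_Q(x)|\lesssim e_R$. Together with \eqref{e:fine}, whose left side is bounded, this proves \eqref{e:pointwise}.

For each $x\in U$, apply \eqref{e:pointwise} with the largest $\theta_R$ among the boundedly many $R$ with $x\in U_R$. Integrating over $U$, which contains $L\cap\{\phi_Q>0\}$, we obtain
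\[
c'\sum_{R\in\RR'}\theta_R^2s^d\le\int_Ug-\int_L\phi_Q+C\sum_{R\in\RR}e_Rs^d .
\]
As $\#\RR\lesssim s^{-d}$, it remains to show that $\sum_{R\in\RR}h_R^2s^d\lesssim\beta_Q^2$.

A set of diameter $t$ meets $\lesssim(1+t/s)^d$ of the balls $B_R$, each in a set of diameter at most $\min\{t,2s\}$. Hence $\sum_{R\in\RR}\HH^d_\infty(G\cap B_R)\lesssim\HH^d_\infty(G)$ for every set $G$. Applying this to the level sets of $\dist(\cdot,L)$ in $E\cap MB_Q$, and then Corollary \ref{c:planes}(3), gives
\[
\sum_{R\in\RR}h_R^ps^d=\sum_{R\in\RR}\|\dist(\cdot,L)\|_{B_R}^p\lesssim\|\dist(\cdot,L)\|_{MB_Q}^p\lesssim\beta_Q^p .
\]
Since $p\ge2$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{Dorronsoro's Theorem}
Put $\kappa=2+2d/p-d$. The condition $p<p(d)$ says exactly that $\kappa>0$. The following is a case of Dorronsoro's theorem \cite{Dor85}; the use of Plancherel's theorem to prove such square function estimates is well known.

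\begin{lem}\label{l:Dor}
Let $W\subseteq\R^d$ be a ball and $F\in W^{1,2}(W;\R^n)$. For $i\ge0$, let $\mathscr B_i$ be a family of balls in $W$ of radius $r_i=r_0\rho^i$, with no point lying in more than $\Lambda$ balls of $\mathscr B_i$. Then, with a constant independent of $n$,
\[
\sum_{i\ge0}\sum_{B\in\mathscr B_i}r_i^{-\kappa}\inf_{a\text{ affine}}\|F-a\|_{L^p(B)}^2\lesssim_\Lambda\int_W|\nabla F|^2,
\]
where $|\nabla F|$ is the Hilbert--Schmidt norm.
\end{lem}

\begin{proof}
The triangle inequality in $L^{p/2}$ gives $\|F-a\|_{L^p}^2\le\sum_j\|F_j-a_j\|_{L^p}^2$, so we may assume $n=1$. Subtracting the mean and using the Poincar\'e inequality and Sobolev extension, we may assume $F\in W^{1,2}(\R^d)$ and $\int_{\R^d}|\nabla F|^2\lesssim\int_W|\nabla F|^2$.

Choose $\sigma$ with $d/2-d/p<\sigma<\min\{1,d/2\}$. On the unit ball, both $W^{2,2}$ and $W^{\sigma,2}$ embed in $L^p$ (for the latter see \cite[Theorem 6.7]{DPV12}). By the Poincar\'e inequality and scaling, if $B$ has radius $r$ and $F=u+v$, then
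\[
r^{-\kappa}\inf_a\|F-a\|_{L^p(B)}^2\lesssim r^2\int_B|\nabla^2u|^2+r^{2\sigma-2}\int_B\int_B\frac{|v(x)-v(y)|^2}{|x-y|^{d+2\sigma}}\,dx\,dy .
\]
For $B\in\mathscr B_i$, define $u$ by $\hat u=\hat F\,\mathbf 1_{\{|\xi|\le1/r_i\}}$. By Plancherel's theorem, the sum of the right sides over $\mathscr B_i$ is at most a constant times
\[
\Lambda\int_{\R^d}|\xi|^2|\hat F(\xi)|^2\min\big\{(r_i|\xi|)^2,(r_i|\xi|)^{2\sigma-2}\big\}\,d\xi .
\]
The sum over $i$ of the minimum is bounded uniformly in $\xi$.
\end{proof}

\subsection{Tilt controls curvature}

\begin{lem}\label{l:curv}
We have
\[
\sum_{i=m}^N\sum_{\substack{T\in\QQ_{k+i}\\T\subseteq Q}}\beta_T^2\ell(T)^d\lesssim\sum_{R\in\RR'}\gamma_R^2s^d .
\]
\end{lem}

\begin{proof}
For $x\in U$ let $F(x)=\sum_{R\in\RR}\phi_R(x)z_R^\perp$. This takes values in a finite-dimensional subspace of $L^\perp$. If $R\in\RR'$, then by Lemma \ref{l:nbr}, on $U_R$ we have
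\[
F=z_R^\perp+\sum_{R'}\phi_{R'}\,(z_{R'}^\perp-z_R^\perp),\qquad|z_{R'}^\perp-z_R^\perp|\lesssim s\gamma_R,
\]
where $R'$ runs over the neighbours of $R$. By \eqref{e:lip}, each $\phi_{R'}$ is $C/s$-Lipschitz on $U_R$. Therefore
\begin{equation}\label{e:F}
|\nabla F|\lesssim\gamma_R\ \text{ a.e.}\quad\text{and}\quad|F-f_R|\lesssim s\gamma_R\qquad\text{on }U_R .
\end{equation}

Let $T$ be a cube in the sum, and let $W_T=\pi(2MB_T)$. By the choice of $m$, $W_T\subseteq\pi(2B_Q)$. Let $\RR_T$ consist of those $R\in\QQ_{k+N}$ for which $B_R$ meets $MB_T$. These balls cover $E\cap MB_T$ by \eqref{e:cover}. Each $R\in\RR_T$ has $U_R\subseteq W_T$, and so lies in $\RR'$.

Let $a:L\to L^\perp$ be affine, with graph $P_a$. For $R\in\RR_T$ and $y\in B_R$, \eqref{e:vertical} gives
\[
\dist(y,P_a)\le|y^\perp-a(\pi y)|\le2\dist(y,P_R)+\sup_{U_R}|f_R-a| .
\]
The supremum of an affine map over a disc is at most a constant times its $L^p$ average. (Pair with a unit vector to reduce to real-valued maps, which form a space of dimension $d+1$.) So \eqref{e:choquet} and \eqref{e:F} give
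\[
\|\dist(\cdot,P_a)\|_{B_R}^p\lesssim s^{d+p}\beta_R^p+\int_{U_R}|f_R-a|^p\lesssim s^{d+p}\gamma_R^p+\int_{U_R}|F-a|^p .
\]
Sum over $R\in\RR_T$, using \eqref{e:choquet} and the bounded overlap of the $U_R$:
\[
\beta_T^p\ell(T)^{d+p}\lesssim\inf_a\int_{W_T}|F-a|^p+\sum_{R\in\RR_T}s^{d+p}\gamma_R^p .
\]
Raising this to the power $2/p\le1$ and dividing by $\ell(T)^\kappa$, we get
\[
\beta_T^2\ell(T)^d\lesssim\ell(T)^{-\kappa}\inf_a\|F-a\|_{L^p(W_T)}^2+\Big(\frac{s}{\ell(T)}\Big)^\kappa\sum_{R\in\RR_T}\gamma_R^2s^d .
\]

Within each generation the discs $W_T$ have bounded overlap, by Lemma \ref{l:count}. In particular, each $R$ lies in $\RR_T$ for boundedly many $T$ per generation. Now sum over $T$. The second terms form a geometric series, and contribute $\lesssim\sum_{R\in\RR'}\gamma_R^2s^d$. By Lemma \ref{l:Dor}, the first terms contribute $\lesssim\int_{\pi(2B_Q)}|\nabla F|^2$, which obeys the same bound by \eqref{e:F}.
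\end{proof}

Since $\gamma_R^2\le2\theta_R^2+2\beta_R^2$, Lemmas \ref{l:tilt} and \ref{l:curv} together prove Proposition \ref{p:local}.

\section{Estimating curvature for general sets}\label{s:Thm1}

We now prove Theorem \ref{Thm1}. Since $p(d)>2$, Lemma \ref{l:basic}(2) lets us assume $p\ge2$, and we keep the notation of Section \ref{s:flat}. We may also assume $\HH^d(Q_0)<\infty$. By \eqref{e:LR} and the disjointness of the cubes in $\QQ_k$,
\begin{equation}\label{e:gen}
S(\QQ_k)\lesssim\HH^d(Q_0)\qquad\text{for }k\ge0 .
\end{equation}
In particular each $\QQ_k$ is finite, so Section \ref{s:area} applies.

A cube in $H$ may have arbitrarily many children. The next lemma gets around this; its proof adapts a covering argument from \cite[Section 5]{Hyd21}.

\begin{lem}\label{l:child}
For every $\FF\subseteq\QQ$ we have $S(\Child(\FF))\lesssim S(\FF)+\HH^d(Q_0)$.
\end{lem}

\begin{proof}
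For $T\in\Child(\FF)$, let $\FF_T$ be the maximal cubes among those $R\in\FF$ with $R\subseteq T$. Let $G_T$ be the part of $T$ that they do not cover. By \eqref{e:LR},
\[
\ell(T)^d\lesssim\HH^d_\infty(T)\lesssim S(\FF_T)+\HH^d(G_T).
\]
If $T'\in\Child(\FF)$ is a strict descendant of $T$, then the parent of $T'$ is contained in a cube of $\FF_T$. Hence the families $\FF_T$ are pairwise disjoint, and so are the sets $G_T$. Sum over $T$.
\end{proof}

\begin{lem}\label{l:nonflat}
Let $\delta>0$, and let $\mathscr N$ be the family of cubes in $\QQ$ that are not $\delta$-flat. If $\ve$ is small enough in terms of $\delta$, $A$ and $M$, then
\[
S(\mathscr N)\lesssim_A\HH^d(Q_0)+\BWGL(Q_0,A,\ve).
\]
\end{lem}

\begin{proof}
Let $\FF_\partial=\{Q\in\QQ:E\cap AB_Q\not\subseteq Q_0\}$. We handle these cubes as in \cite[Appendix C]{Hyd21}. Suppose $Q,Q'\in\FF_\partial$ and $\frac{c_0}2B_Q$ meets $\frac{c_0}2B_{Q'}$. Then $(A+1)\ell(Q')>\frac{c_0}2\ell(Q)$, since otherwise $E\cap AB_{Q'}\subseteq E\cap c_0B_Q\subseteq Q_0$. So the sets $E\cap\frac{c_0}2B_Q$, $Q\in\FF_\partial$, have bounded overlap, and \eqref{e:LR} gives $S(\FF_\partial)\lesssim_A\HH^d(Q_0)$.

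Let $\FF=\FF_\partial\cup(\QQ\cap\BWGL(A,\ve))$. Fix $n$ with $1+2M\rho^n\le A$, and suppose $\ve\le\delta\rho^n/A$. If $Q$ has generation at least $n$, then $2MB_Q\subseteq AB_{Q^{(n)}}$, so $Q$ is $\delta$-flat unless $Q^{(n)}\in\FF$. Thus
\[
\mathscr N\subseteq\QQ_0\cup\dots\cup\QQ_{n-1}\cup\Child^n(\FF).
\]
Now use \eqref{e:gen} and apply Lemma \ref{l:child} $n$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $N>m$, take $\delta$ from Proposition \ref{p:local}, and take $\ve$ as in Lemma \ref{l:nonflat}. Put
\[
b_k=\sum_{Q\in\QQ_k}\beta_Q^2\ell(Q)^d,\qquad
u_k=\sum_{i=0}^NS\big(\Child^i(\mathscr N\cap\QQ_k)\big),\qquad
\Theta=\HH^d(Q_0)+\BWGL(Q_0,A,\ve).
\]
By \eqref{e:gen} and Lemmas \ref{l:child} and \ref{l:nonflat},
\begin{equation}\label{e:apriori}
\sup_k\,(V_k+b_k)\lesssim\Theta,\qquad\sum_{k\ge0}u_k\lesssim_{A,N}\Theta .
\end{equation}

Sum Proposition \ref{p:local} over the $\delta$-flat cubes $Q\in\QQ_k$. The terms $\int\phi_Q\,d\mu_{k+N}$ add up to at most $V_{k+N}$, and the terms $\int_{P_Q}\phi_Q$ to at least $V_k-Cu_k$. The cubes $T$ missing from the left side contribute at most $Cu_k$. Finally, if $R$ lies in $\RR(Q)$ and in $\RR(Q')$, then $x_{Q'}\in20KB_Q$; so by Lemma \ref{l:count}, each $R$ lies in $\RR(Q)$ for boundedly many $\delta$-flat $Q$. We obtain
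\[
c_1\sum_{i=m}^Nb_{k+i}\le V_{k+N}-V_k+C_2\,(b_k+b_{k+N}+u_k),
\]
with $c_1$ and $C_2$ independent of $N$.

Now sum over $0\le k\le n$, and write $\Sigma_n=\sum_{k=0}^nb_k$, which is finite. The $V_k$ telescope. By \eqref{e:apriori}, for $0\le i\le N$ the sum $\sum_{k=0}^nb_{k+i}$ differs from $\Sigma_n$ by at most $CN\Theta$. Hence
\[
c_1(N-m)\,\Sigma_n\le2C_2\,\Sigma_n+C_{A,N}\,\Theta .
\]
Fix $N$ so that $c_1(N-m)\ge2C_2+1$; this determines $\delta$ and $\ve_0$. Then $\Sigma_n\lesssim_A\Theta$ for all $n$. Since $\beta_E^{d,p}(C_0B_Q)\lesssim\beta_Q$ and $\ell(Q_0)^d\lesssim\HH^d(Q_0)$, the theorem follows.
\end{proof}

\section{Estimating measure}\label{s:Thm2}

It remains to prove Theorem \ref{Thm2}. By Lemma \ref{l:basic}(2) we may take $p=1$. We may also assume that $\ve\le1$ and that $\mathcal B=\beta_{E,C_0,d,1}(Q_0)$ is finite. Here constants may depend on $A$, $C_0$ and $\ve$. We first enlarge the balls in the $\beta$-numbers, following \cite[Appendix B]{Hyd21}.

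\begin{lem}\label{l:enlarge}
For $n\ge0$ and $M\ge1$,
\[
S(\QQ_n)\lesssim_n\mathcal B\qquad\text{and}\qquad\sum_{Q\in\QQ}\beta(MB_Q)^2\ell(Q)^d\lesssim_M\mathcal B .
\]
\end{lem}

\begin{proof}
If $R$ is a child of $Q$, then the centres of all children of $Q$ lie in $2\rho^{-1}B_R$. Since $C_0>2\rho^{-1}$, Lemmas \ref{l:basic}(3) and \ref{l:count} show that $Q$ has boundedly many children if $\beta(C_0B_R)$ is small enough. So either $Q$ has boundedly many children, or all of them satisfy $\beta(C_0B_R)\gtrsim1$. For every $w:\QQ\to[0,1]$, the case $n=1$ of
\[
\sum_{k\ge n}\sum_{R\in\QQ_k}w(R^{(n)})\ell(R)^d\lesssim_n\sum_{Q\in\QQ}w(Q)\ell(Q)^d+\mathcal B
\]
follows, and the general case follows by iteration. Taking $w$ to be the indicator of $\{Q_0\}$ gives the first claim. For the second, take $w(Q)=\min\{1,\beta(C_0B_Q)^2\}$ and choose $n$ with $1+M\rho^n\le C_0$. Then $\beta(MB_R)^2\lesssim_Mw(R^{(n)})$ by Lemma \ref{l:basic}(1). The first claim takes care of the generations before the $n$th.
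\end{proof}

In particular each $\QQ_k$ is finite. We apply Section \ref{s:area} with $K=2A$. Fix $N$ with $8K\rho^N\le\ve$, let $M=100K\rho^{-N}$, and write
\[
\beta_Q=\beta(MB_Q),\qquad b_k=\sum_{Q\in\QQ_k}\beta_Q^2\ell(Q)^d .
\]
By Lemma \ref{l:enlarge}, $\sum_kb_k\lesssim\mathcal B$.

\begin{lem}\label{l:upper}
If $R\in\QQ_{k+N}$, then
\[
\int_{P_R}\phi_R\le\int\phi_R\,d\mu_k+C\beta_R^2\ell(R)^d .
\]
\end{lem}

\begin{proof}
Normalize so that $\ell_k=1$. Then $\ell(R)\sim1$ and $MB_R=B(x_R,100K)$. The left side is bounded, so we may assume that $\beta_R$ is small.

Call $T\in\QQ_k\cup\QQ_{k+N}$ \emph{near} if $|x_T-x_R|<10K$. Since $\beta(MB_R,P_R)\lesssim\beta_R$, Lemmas \ref{l:basic}(3) and \ref{l:count} show that there are boundedly many near cubes. Each of them has $\beta(B_T,P_R)\lesssim\beta_R$. So by Corollary \ref{c:planes}, $\dist(z_T,P_R)\lesssim\beta_R$, and $P_T$ is the graph of a map $f_T:P_R\to P_R^\perp$ with $|f_T|\lesssim\beta_R$ on $U=P_R\cap4KB_R$.

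Let $Q\in\QQ_k$ be near, let $x\in U$, and put $y=x+f_Q(x)$. Every $T\in\QQ_k\cup\QQ_{k+N}$ such that $4KB_T$ contains $x$ or $y$ is near. By \eqref{e:pyth}, both $\phi_Q$ and $\phi_R$ change by $O(\beta_R^2)$ between $x$ and $y$. The map $x\mapsto y$ has Jacobian at least $1$, so
\[
\int_{P_Q}\phi_Q\phi_R\ge\int_U(\phi_Q\phi_R)(x+f_Q(x))\,dx\ge\int_{P_R}\phi_Q\phi_R-C\beta_R^2 .
\]
Sum over the near $Q\in\QQ_k$. On $U$ their functions $\phi_Q$ add up to $\Phi_k=1$, because $U\subseteq KB_{R^{(N)}}$.
\end{proof}

\begin{lem}\label{l:holes}
Every $Q\in\QQ_k$ satisfies
\[
\ell(Q)^d\lesssim\int_{P_Q}\phi_Q+\beta_Q^2\ell(Q)^d .
\]
If $Q\in\BWGL(A,\ve)$, the same holds with $\phi_Q(1-\Phi_{k+N})$ in place of $\phi_Q$.
\end{lem}

\begin{proof}
We may assume that $\beta_Q$ is small. By Corollary \ref{c:planes}(3) and Lemma \ref{l:basic}(3), $E\cap5KB_Q$ then lies within $\ve\ell(Q)/20$ of $P_Q$. Lemmas \ref{l:count} and \ref{l:phi}(2) give $\phi_Q\gtrsim1$ on $KB_Q$, and the first claim follows.

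If $Q\in\BWGL(A,\ve)$, then $d_{AB_Q}(E,P_Q)\ge\ve$. Since $E$ is close to $P_Q$, there must be $y\in P_Q\cap AB_Q$ with $\dist(y,E)>\ve\ell(Q)$. The ball $B(y,\ve\ell(Q)/2)$ lies in $KB_Q$. Moreover $\Phi_{k+N}$ vanishes on it, because $4K\ell_{k+N}\le\ve\ell(Q)/2$. Integrate over its intersection with $P_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $G_k=\int(1-\Phi_{k+N})\,d\mu_k\ge0$. Summing Lemma \ref{l:upper} over $R\in\QQ_{k+N}$ gives
\[
V_{k+N}+G_k\le V_k+Cb_{k+N}.
\]
Add these inequalities along each residue class modulo $N$. By Lemma \ref{l:enlarge},
\[
\sup_kV_k+\sum_kG_k\lesssim\sum_{k<N}V_k+\sum_kb_k\lesssim\mathcal B .
\]
Lemma \ref{l:holes} now gives
\[
\BWGL(Q_0,A,\ve)\lesssim\sum_k(G_k+b_k)\lesssim\mathcal B
\qquad\text{and}\qquad
\sup_kS(\QQ_k)\lesssim\sup_k\,(V_k+b_k)\lesssim\mathcal B .
\]
Finally, the Borel sets $X_j=\bigcap_{k\ge j}\bigcup_{Q\in\QQ_k}B_Q$ increase with $j$, and their union contains $Q_0$ by (D3). Each satisfies $\HH^d(X_j)\le2^d\sup_kS(\QQ_k)$. Hence $\HH^d(Q_0)\lesssim\mathcal B$.
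\end{proof}

\end{document}
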